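\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rst}{{\restriction}}
\newcommand{\cat}{{}^{\smallfrown}}

\title{Binary search and the compactness of countable complete linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shafer proved that, over $\rca$, the compactness of countable complete linear orders is equivalent to $\wkl$ for covers given uniformly as unions of intervals, and to $\aca$ when this uniformity is dropped. We give a simpler proof of both equivalences. The two reversals come from one observation: in a binary search tree with no infinite path, the search for a cut terminates and finds the elements on either side of the cut. The proof in $\wkl$ needs only the cuts determined by points that a finite part of the cover misses.
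\end{abstract}

\maketitle

\section{Introduction}

The order topology of a linear order $(L,\prec)$ is generated by the intervals
\[
(a,b)=\{x\in L : a\prec x\prec b\},\qquad a,b\in L\cup\{-\infty,\infty\}.
\]
A \emph{cut} of $L$ is a downward closed subset of $L$, possibly empty and possibly all of $L$. The order is \emph{complete} if, for each cut $A$, there is a greatest element of $A$ or a least element of $L\setminus A$. A classical theorem says that complete orders are compact (see \cite[Theorem~27.1]{Munkres}). This paper is about the axioms needed to prove that theorem for countable orders.

Such questions belong to reverse mathematics \cite{Friedman,Simpson}. Dorais \cite{Dorais} developed the theory of countable second-countable spaces in the base system $\rca$, and he showed that $\rca$ does not prove that complete orders are compact. His counterexample, built from a set of maximum Turing degree, is an infinite order that is both complete and effectively discrete \cite[Example~7.8]{Dorais}. Shafer \cite[Theorem~4.5]{Shafer} then found the exact strength of the theorem. For \emph{honest} covers, whose members are given uniformly as unions of intervals, it is equivalent to $\wkl$. For general covers it is equivalent to $\aca$. Complete orders appear again in Genovesi's work on regular spaces \cite[Section~6]{Genovesi}, but Shafer's is the only earlier proof of the two equivalences that we know of. We reprove them as Theorem~\ref{thm-main}.

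The outline of our proof is Shafer's. In one direction, weak K\"onig's lemma is applied to a tree of approximations to a cut. In the other, a tree with no infinite path is made into an infinite, complete, discrete order. Both halves are carried out more simply.

For the forward direction, Shafer introduces finite chains of overlapping intervals, called linkages. He proves by induction that their unions are convex, and he uses bounded $\Sigma^0_1$ comprehension to collect the points linked to the minimum. We need none of this. The set of elements below a suitable uncovered point is already an approximation to the desired cut.

For the reversals, Shafer uses the Kleene--Brouwer order of a finitely branching tree. This takes three separate arguments, for immediate predecessors, for immediate successors, and for completeness, together with a case distinction on whether every subtree has a least element \cite[Lemmas~4.3 and~4.4, Theorem~4.5]{Shafer}. We instead order a binary tree by placing each node between its two subtrees. One search then locates both sides of an arbitrary cut. This gives completeness, and discreteness is the special case of the cuts just below and just above a point. The two reversals differ only in whether the tree is a set or is merely enumerated. The characterizations of $\aca$ and $\wkl$ by K\"onig's lemma and bounded K\"onig's lemma are not used.

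The order and the search are those of an ordinary binary search tree \cite[Section~6.2.2]{Knuth}. Reading a path from a cut in an ordering of a tree is an idea used in \cite{Shafer} and, earlier, by Simpson and Yokoyama \cite{SYPeano}. Weak K\"onig's lemma for enumerated trees is the known principle $\Sigma^0_1$-$\mathsf{WKL}$ (see \cite{Kreuzer}).

\section{Preliminaries on second-order arithmetic}

We follow \cite{Simpson}. The system $\rca$ consists of basic arithmetic, $\Sigma^0_1$ induction, and $\Delta^0_1$ comprehension. It proves $\Sigma^0_1$ bounding, and it allows functions to be defined by primitive recursion and by searches that always terminate \cite[Section~II.3]{Simpson}. For a finite sequence $\sigma$, we write $|\sigma|$ for its length, $\sigma\rst i$ for its first $i$ entries, and $\sigma\cat e$ for the result of appending $e$. A \emph{binary tree} is a set $T\subseteq 2^{<\Nb}$ closed under initial segments, and a \emph{path} through $T$ is a function $p\colon\Nb\to\{0,1\}$ with $p\rst n\in T$ for all $n$. The system $\wkl$ adds to $\rca$ the axiom that every infinite binary tree has a path. The system $\aca$ adds comprehension for arithmetical formulas, and it implies $\wkl$.

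We quote two basic facts.

\begin{Lemma}[$\rca$; {\cite[Lemmas~II.3.7 and~III.1.3]{Simpson}}]\label{lem-basic}\leavevmode
\begin{enumerate}[(i)]
\item The numbers satisfying a given $\Sigma^0_1$ formula either form a finite set or are exactly the values of some injection $\Nb\to\Nb$.
\item $\aca$ holds if and only if the range of each injection $\Nb\to\Nb$ exists as a set.
\end{enumerate}
\end{Lemma}

\begin{Definition}[$\rca$]
An \emph{enumerated tree} is a sequence $T=(\sigma_x : x\in\Nb)$ of distinct binary strings such that every initial segment of a term is again a term. We write $\sigma\in T$ for $\exists x\,(\sigma=\sigma_x)$, and define paths as before. We call $T$ \emph{decidable} if $\{\sigma : \sigma\in T\}$ exists as a set.
\end{Definition}

The next lemma is standard. A variant of the tree in its proof appears in \cite{SYWeak}, for example.

\begin{Lemma}[$\rca$]\label{lem-trees}
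If $\wkl$ fails, then some decidable enumerated tree has no path. If $\aca$ fails, then some enumerated tree has no path.
\end{Lemma}

\begin{proof}
For the first statement, enumerate an infinite binary tree with no path. For the second, take an injection $f$ whose range does not exist, and consider the binary strings $\sigma$ such that
\[
(\exists s\geq|\sigma|)(\forall i<|\sigma|)\,\bigl[\sigma(i)=1\leftrightarrow(\exists u<s)(f(u)=i)\bigr].
\]
This $\Sigma^0_1$ condition passes to initial segments and holds of some string of each length. By Lemma~\ref{lem-basic}(i), it defines an enumerated tree. Suppose that $p$ is a path. If $p(i)=1$, then $i$ is a value of $f$. If $f(u)=i$, then the condition on $p\rst n$ for any $n>\max(u,i)$ gives $p(i)=1$. So $\{i : p(i)=1\}$ is the range of $f$, a contradiction.
\end{proof}

\section{Countable ordered spaces}

The definitions below are those of \cite{Dorais} and \cite[Section~3]{Shafer}, specialized to order topologies. Let $(L,\prec)$ be a non-empty countable linear order, and let $\Lb=L\cup\{-\infty,\infty\}$ be its extension by a new least and a new greatest element. Renaming elements if necessary, we regard $\Lb$ as a subset of $\Nb$. A pair $\la a,b\ra\in\Lb\times\Lb$ names the interval $(a,b)\subseteq L$.

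\begin{Definition}[$\rca$]
An \emph{enumerable set} is given by a sequence of finite sets and stands for their union, which need not exist as a set.
\begin{itemize}
\item An enumerable subset of $L$ is \emph{open} if it is the union of the intervals named by some enumerable set of pairs.
\item An \emph{open cover} of $L$ is a uniformly enumerable sequence $(O_m : m\in\Nb)$ of subsets of $L$, each of them open, whose union is $L$.
\item The cover is \emph{honest} if there is a function $h$, whose values are finite subsets of $\Lb\times\Lb$, such that $O_m=\bigcup_{n}\bigcup_{\la a,b\ra\in h(m,n)}(a,b)$ for all $m$.
\item $L$ is \emph{compact} if each open cover has a finite subcover, meaning that $L=\bigcup_{m<M}O_m$ for some $M$. It is \emph{compact with respect to honest open covers} if each honest open cover has a finite subcover.
\end{itemize}
\end{Definition}

\begin{Definition}[$\rca$]
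$L$ is \emph{discrete} if for each $x\in L$ there are $a,b\in\Lb$ with $(a,b)=\{x\}$. It is \emph{effectively discrete} if some function assigns such a pair $\la a,b\ra$ to each $x$.
\end{Definition}

\section{The strength of compactness via binary search}

We begin with the forward directions. Given a cover with no finite subcover, we look for a cut that no interval of the cover crosses.

\begin{Lemma}[$\wkl$]\label{lem-forward}
Every countable complete linear order is compact with respect to honest open covers.
\end{Lemma}

\begin{proof}
Suppose that $(L,\prec)$ has an honest open cover, given by $h$, with no finite subcover. We show that $L$ is not complete. Put $E_s=\bigcup_{m,n<s}h(m,n)$. These are increasing finite sets of names of intervals. Each point of $L$ is covered by some $E_s$, but no $E_s$ covers $L$.

Let $S$ be the binary tree of all $\sigma$ such that, for all $a,b\in\Lb$ with $a,b<|\sigma|$,
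\begin{enumerate}[(a)]
\item $\sigma(a)=1$ if $a=-\infty$, and $\sigma(a)=0$ if $a=\infty$;
\item if $\sigma(a)=1$, and either $b\prec a$ or $\la a,b\ra\in E_{|\sigma|}$, then $\sigma(b)=1$.
\end{enumerate}
We claim that $S$ has a string of each length $s$. By $\Sigma^0_1$ bounding, choose $t\geq s$ such that $E_t$ covers all right endpoints $b\in L$ of pairs in $E_s$. Take $z\in L$ not covered by $E_t$. If $\la a,b\ra\in E_s$, then $z\notin(a,b)$ and $z\neq b$, so $a\prec z$ implies $b\prec z$. Hence the first $s$ values of the characteristic function of $\{a\in\Lb : a\prec z\}$ form a string in $S$.

Let $p$ be a path through $S$, and put $B=\{a\in\Lb : p(a)=1\}$. Then $B$ is downward closed, contains $-\infty$, and omits $\infty$. Suppose that $x$ is the greatest element of the cut $L\cap B$ or the least element of $L\setminus B$. Choose $s$ and $\la a,b\ra\in E_s$ with $a\prec x\prec b$. In either case $a\in B$ and $b\notin B$, which violates (b) for long enough initial segments of $p$. So there is no such $x$, and $L$ is not complete.
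\end{proof}

\begin{Corollary}[$\aca$]\label{cor-forward}
Every countable complete linear order is compact.
\end{Corollary}

\begin{proof}
As in \cite{Shafer}, it is enough to note that every open cover $(O_m : m\in\Nb)$ is honest. Indeed, the function $h(m,n)=\{\la a,b\ra<n : a,b\in\Lb\text{ and }(a,b)\subseteq O_m\}$ exists by arithmetical comprehension.
\end{proof}

For the reversals, let $T=(\sigma_x : x\in\Nb)$ be an enumerated tree. We refer to the number $x$ as a \emph{node} of length $|\sigma_x|$. For $i\leq|\sigma_x|$, let $x\rst i$ be the node $y$ with $\sigma_y=\sigma_x\rst i$, which is found by searching the enumeration. The \emph{symmetric order} of $T$ is the linear order on $\Nb$ defined by
\[
x\prec y\quad\Longleftrightarrow\quad \sigma_x\cat\tfrac12\text{ lexicographically precedes }\sigma_y\cat\tfrac12 .
\]
It exists by $\Delta^0_1$ comprehension. Apart from linearity, we use only that for $i<|\sigma_x|$,
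\begin{equation}\label{eq-order}
x\prec x\rst i\ \text{ if }\sigma_x(i)=0,\qquad\qquad x\succ x\rst i\ \text{ if }\sigma_x(i)=1.
\end{equation}
To search for a cut, start at the root, go right at nodes in the cut, and go left at the other nodes.

\begin{Lemma}[$\rca$]\label{lem-search}
If an enumerated tree $T$ has no path, then its symmetric order $(\Nb,\prec)$ is complete and discrete. If $T$ is also decidable, then the order is effectively discrete.
\end{Lemma}

\begin{proof}
Let $A$ be a cut, with characteristic function $\chi_A$. Call a node $x$ \emph{visited} if
\[
\sigma_x(i)=\chi_A(x\rst i)\quad\text{for all }i<|\sigma_x|.
\]
The set $V$ of visited nodes exists by $\Delta^0_1$ comprehension. It contains the root and is closed under restriction. The strings of two visited nodes cannot have a first disagreement, since each entry is determined by the entries before it. So these strings form a chain, and if they had every length, their union would be a path. By $\Sigma^0_1$ induction, there is therefore a visited node $v$ of some length $n$ such that no node of length $n+1$ is visited. Thus $V=\{v\rst i : i\leq n\}$ is finite, and we may put
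\[
a=\max\nolimits_\prec\bigl((V\cap A)\cup\{-\infty\}\bigr),\qquad
b=\min\nolimits_\prec\bigl((V\setminus A)\cup\{\infty\}\bigr).
\]

Every node $x$ satisfies $x\preceq a$ or $x\succeq b$. This is clear if $x\in V$. Otherwise, let $i$ be least with $\sigma_x(i)\neq\chi_A(x\rst i)$, so that $y=x\rst i$ is visited. If $y\in A$, then $\sigma_x(i)=0$, and \eqref{eq-order} gives $x\prec y\preceq a$. If $y\notin A$, then $\sigma_x(i)=1$, and \eqref{eq-order} gives $x\succ y\succeq b$. Since $A$ is a cut, it follows that
\begin{equation}\label{eq-jump}
A=\{x\in\Nb : x\preceq a\}\qquad\text{and}\qquad \Nb\setminus A=\{x\in\Nb : x\succeq b\}.
\end{equation}

At least one of these two sets is non-empty, so $a$ is the greatest element of $A$ or $b$ is the least element of $\Nb\setminus A$. Hence the order is complete. Given a node $z$, let $a_z$ be the $a$ obtained from the cut $\{x : x\prec z\}$, and let $b_z$ be the $b$ obtained from the cut $\{x : x\preceq z\}$. Then $(a_z,b_z)=\{z\}$ by \eqref{eq-jump}. Hence the order is discrete.

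Finally, $v$ is the unique visited node with $\sigma_v\cat\chi_A(v)\notin T$. If $T$ is decidable, this is a $\Delta^0_1$ condition, uniformly in $z$ for the two cuts just used. We can then find $v$ by a search and compute $a$ and $b$ from it, so the function $z\mapsto\la a_z,b_z\ra$ exists.
\end{proof}

\begin{Theorem}[Shafer {\cite[Theorem~4.5]{Shafer}}]\label{thm-main}
The following equivalences are provable in $\rca$.
\begin{enumerate}[(i)]
\item $\wkl$ holds if and only if every countable complete linear order, with its order topology, is compact with respect to honest open covers.
\item $\aca$ holds if and only if every countable complete linear order, with its order topology, is compact.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemma~\ref{lem-forward} and Corollary~\ref{cor-forward} give the implications from left to right.

If $\aca$ fails, then Lemmas~\ref{lem-trees} and~\ref{lem-search} give a complete discrete order on $\Nb$. The singletons $O_m=\{m\}$ form an open cover of it with no finite subcover. If $\wkl$ fails, then the same lemmas give such an order together with a function $m\mapsto\la a_m,b_m\ra$ satisfying $(a_m,b_m)=\{m\}$. In that case $h(m,n)=\{\la a_m,b_m\ra\}$ shows that the cover by singletons is honest.
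\end{proof}

\end{document}
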